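\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sw}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\lab}[1]{\xrightarrow{#1}}

\title{Tree-Width and Clique-Width of Ground Rewriting Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study when the infinite graph defined by a ground term rewriting system is
tree-like. In 2002, L\"oding proved that the graph generated from a term by
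finitely many ground rules has bounded tree-width if and only if it is a
pushdown graph, and Colcombet proved that VRP-equational graphs of bounded
tree-width are HR-equational. We show that the property characterised by
L\"oding is undecidable, even for the graph of sentential forms of a
context-free grammar. We show that the clique-width analogue of Colcombet's
theorem is false: some VRP-equational graph of bounded clique-width has an
undecidable monadic theory, and so is not VR-equational. The tree-width
statement also fails for graphs generated from a root by regular rules.
Finally, for VRP-equational graphs given by rewriting systems, bounded
clique-width is undecidable, whereas bounded tree-width is decidable in
polynomial time by tree automata completion.
\end{abstract}

\section{Introduction and motivations}

Given a ground rewriting system and an initial term, can we tell whether the
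graph of reachable terms is the graph of a pushdown automaton? Ground rewriting
models programs that combine recursion with parallelism. Its graphs have a
decidable first-order theory with reachability~\cite{DT90}. However, they may
contain grids, so their monadic second-order (MSO) theory can be undecidable.
Pushdown graphs model sequential recursion only, and their MSO theory is
decidable~\cite{MS85}. It is thus useful to recognise the systems whose
parallelism is inessential.

Two theorems of 2002 address this. L\"oding~\cite{Lod02} considers finitely many
rules and an initial term. He proves that the graph is a pushdown graph exactly
when it has bounded tree-width. Colcombet~\cite{Col02} considers rules whose
sides are regular sets, acting on all the terms of a given sort. The resulting
graphs are the \emph{VRP-equational} ones, that is, the solutions of equations
built from vertex replacement (VR) operations and the asynchronous product. He
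proves that those of bounded tree-width can be defined by hyperedge replacement
(HR), with no product.

These theorems leave three questions, to which we know no answer in the
literature. Is bounded tree-width decidable? Does the theorem on regular rules
hold for graphs generated from an initial term? And, since clique-width is to VR
what tree-width is to HR, is every VRP-equational graph of bounded clique-width
VR-equational? This paper answers all three.
\begin{itemize}
\item For finitely many rules and an initial term, bounded tree-width is
  undecidable. So are being a pushdown graph and having a decidable MSO theory
  (Theorem~\ref{thm-undec}).
\item Some graph generated from a term by regular rules has tree-width at most
  $3$ and an undecidable MSO theory (Theorem~\ref{thm-rooted}).
\item Some VRP-equational graph has bounded clique-width and an undecidable MSO
  theory, so it is not VR-equational (Theorem~\ref{thm-vrp}). Bounded
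  clique-width is undecidable for VRP-equational graphs
  (Theorem~\ref{thm-cw}).
\item Bounded tree-width is decidable in polynomial time when the vertex set is
  regular and closed under rewriting in both directions. This covers the
  VRP-equational graphs (Theorem~\ref{thm-dec}).
\end{itemize}

\subsection{Where do grids come from?}\label{ssect-grids}

The rule $a\to s(a)$ generates a ray from $a$ and a grid from $f(a,a)$. One may
expect every grid to be explained in this way, by two subterms that evolve
forever, or else by a large number of redexes. The following grammar has
neither. Its nonterminals are $X$, $Y$ and $\sw01$.
\[
  X\to 1X \qquad X\to\sw01\,Y \qquad Y\to 0Y \qquad
  \sw01\to 0 \qquad \sw01\to 1
\]
A sentential form has at most two nonterminals, and $\sw01$ can be rewritten
only once. Nevertheless, the graph contains arbitrarily long \emph{undirected}
paths such as
\[
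  000Y \leftarrow \sw01 00Y \to 100Y \leftarrow 1\sw01 0Y \to 110Y
  \leftarrow 11\sw01 Y\to 111Y,
\]
and the rule for $Y$ turns each of them into a grid.

A ground rule cannot inspect its context. A \emph{backward} step can, because
it exists only if its result is reachable, and reachability is a regular
condition on the whole term. Tree-width ignores the direction of edges. We will
use this to run a Turing machine along undirected paths.

\subsection{Why does clique-width behave differently?}

If all terms of a sort are vertices, backward steps are not restricted. There
is then another way to select steps. Colour the terms by regular properties,
and cover each unwanted step by adding \emph{all} edges from the colour of its
source to the colour of its target. This makes the tree-width infinite. On the
other hand, whether the clique-width is bounded depends only on the steps that
remain uncovered, and these can again be the steps of a Turing machine.

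\medskip
Section~\ref{sect-prelim} gives the definitions and the known results that we
use. Section~\ref{sect-machines} encodes Turing machines by one-letter changes.
Section~\ref{sect-undec} proves that bounded tree-width is undecidable.
Section~\ref{sect-regular} deals with regular rules and clique-width.
Section~\ref{sect-dec} gives the decision procedure, and
Section~\ref{sect-related} discusses earlier work.

\section{Preliminaries}\label{sect-prelim}

We follow~\cite{tata} for terms and tree automata and~\cite{CE12} for graphs.

\subsection{Ground rewriting}

All terms are ground, over a finite signature. The subterm of $t$ at position
$p$ is $t|_p$. Two positions are \emph{parallel} if neither is a prefix of the
other. A context has one hole, $CD$ is the composition of two contexts, and a
context is \emph{trivial} if it is just the hole. Regular sets are given by
nondeterministic bottom-up tree automata.

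\begin{defi}[Ground system]
A \emph{regular ground system} $R$ is a finite set of rules $L\lab a L'$, where
$a$ is a label and the \emph{sides} $L,L'$ are non-empty regular sets of terms.
Such a rule yields the steps $C[l]\lab a C[r]$ for all contexts $C$, all
$l\in L$ and all $r\in L'$. The system is \emph{finite} if all sides are
singletons. We write $R^*(I)$ for the set of terms reachable from $I$.
\end{defi}

\begin{defi}[Rooted, closed and sorted graphs]
If $R^*(V)=V$, then $G(R,V)$ is the labelled directed graph whose vertices are
the terms of $V$ and whose edges are the steps between them. This graph is
\begin{enumerate}
\item \emph{rooted} if $V=R^*(\{t_0\})$ for a given term $t_0$;
\item \emph{closed} if $V$ is a regular set that is also closed under backward
  steps;
\item \emph{sorted} if the signature is many-sorted, the two sides of each rule
  consist of well-sorted terms of a common sort, and $V$ is the set of all
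  well-sorted terms of some sort.
\end{enumerate}
Every sorted graph is closed.
\end{defi}

\begin{thm}[Completion~\cite{Bra69,CDGV94,Lod06}]\label{thm-completion}
Given a regular ground system $R$ and an automaton for a set $I$, an automaton
for $R^*(I)$ can be computed in polynomial time.
\end{thm}

\subsection{Tree-width and clique-width}

A \emph{tree decomposition} of a graph assigns a set of vertices, or
\emph{bag}, to each node of a tree. The two ends of each edge must share a bag,
and the nodes whose bags contain a given vertex must form a non-empty subtree.
Its width is the largest size of a bag minus one. Tree-width, degree and
connectivity always refer to the underlying undirected graph.

A graph has \emph{bounded tree-width} (resp.\ \emph{bounded clique-width}) if
there is a common bound on the tree-width (resp.\ clique-width) of its finite
induced subgraphs. For countable graphs this is equivalent to the graph itself
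having finite width; see~\cite{Cou04}. We need the following standard facts,
and no other property of clique-width.

\begin{thm}\label{thm-width}
Let $G$ be a countable graph with finitely many edge labels.
\begin{enumerate}
\item If $G$ has bounded tree-width, it has bounded clique-width. The converse
  holds if $G$ has bounded degree~\cite{CO00,CE12}.
\item Colour the vertices of $G$ with finitely many colours. For some triples
  $(c,a,c')$, add all, or delete all, $a$-edges from colour $c$ to colour $c'$.
  If $G$ has bounded clique-width, so has the resulting graph. This is a case
  of the preservation of bounded clique-width by MSO transductions~\cite{CE12}.
\item If $G$ has bounded degree and a decidable MSO theory, it has bounded
  tree-width~\cite{See91,Cou94,KL05}.
\end{enumerate}
\end{thm}

\noindent
The complete bipartite graph $K_{n,n}$ has tree-width $n$. Our other source of
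large tree-width is the Cartesian product $F_1\cart F_2$, in which an edge moves
in one coordinate and leaves the other unchanged. The argument below is the
usual one for grids.

\begin{lem}[Products]\label{lem-product}
If $F_1$ and $F_2$ are connected and have at least $n$ vertices each, then
$F_1\cart F_2$ has a finite subgraph of tree-width at least $n-1$.
\end{lem}
\begin{proof}
Passing to connected subgraphs, assume that both have exactly $n$ vertices. The
crosses $(\{x\}\times F_2)\cup(F_1\times\{y\})$ are connected and intersect
pairwise. By the Helly property of subtrees, every tree decomposition has a bag
that meets all crosses. A set of fewer than $n$ vertices misses a row and a
column, hence a cross.
\end{proof}

\subsection{Families of infinite graphs}

Families of graphs are taken up to isomorphism. A \emph{pushdown graph} is the
graph of the configurations reachable in a pushdown automaton. We refer
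to~\cite{BGR11} for the other families, of which we use only the following
properties.

\begin{thm}[\cite{MS85,Cau96,Bar98,Blu01}]\label{thm-families}
Pushdown graphs are HR-equational. HR-equational graphs have bounded tree-width
and are VR-equational. The VR-equational graphs are the prefix-recognisable
graphs. They have bounded clique-width and a decidable MSO theory.
\end{thm}

\begin{thm}[L\"oding~\cite{Lod02}]\label{thm-loding}
A rooted graph of a finite ground system has bounded tree-width if and only if
it is a pushdown graph.
\end{thm}

\begin{thm}[Colcombet~\cite{Col02}]\label{thm-colcombet}
The sorted graphs are the VRP-equational graphs. Those of bounded tree-width
are HR-equational.
\end{thm}

\section{Turing machines and one-letter changes}\label{sect-machines}

\subsection{Confined machines}

A \emph{machine} is a deterministic one-tape Turing machine
$M=(S,\Gamma,\delta)$, where $\delta$ is a partial map from $S\times\Gamma$ to
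$S\times\Gamma\times\{-1,+1\}$. A run may start in any state and with any tape
in $\Gamma^{\mathbb Z}$. The machine is \emph{mortal} if all its runs are
finite. Hooper~\cite{Hoo66} proved that mortality is undecidable.

\begin{defi}[Confinement]
A machine is \emph{$N$-confined} if no run takes the head more than $N$ cells
away from its starting cell. It is \emph{confined} if it is $N$-confined for
some $N$.
\end{defi}

\begin{lem}\label{lem-confined}
The set of confined machines is recursively enumerable and not recursive.
\end{lem}
\begin{proof}
To decide $N$-confinement, try every state and every content of the cells
$-N,\dots,N$, with the head on cell $0$. Simulate until the machine halts,
leaves these cells or repeats a configuration. This shows that confinement is
recursively enumerable.

Suppose that confinement is decidable. If $M$ is confined, we find a suitable
$N$, and the simulations above tell whether $M$ is mortal. If $M$ is not
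confined, then for each $n$ the configurations with the head on cell $0$ that
run for at least $n$ steps form a non-empty closed subset of the compact space
$S\times\Gamma^{\mathbb Z}$. These sets decrease, so they have a common point
and $M$ is not mortal. Thus mortality would be decidable.
\end{proof}

\subsection{Snapshots and links}

We split a step of $M$ into three changes of one letter each. Let $\Delta$
consist of $\Gamma$ and of two letters $(p,a)$ and $[p,a]$ for each $p\in S$ and
$a\in\Gamma$. The first stands for the head, and the second for a head that is
about to arrive.

\begin{defi}[Move, snapshot]\label{def-move}
The \emph{moves} of $M$ are the following pairs of words, where $c$ ranges over
$\Gamma$:
\[
\begin{array}{lll}
(p,a)\,c\mapsto(p,a)\,[q,c], & (p,a)\,[q,c]\mapsto b\,[q,c]
  & \text{if }\delta(p,a)=(q,b,+1),\\[2pt]
c\,(p,a)\mapsto[q,c]\,(p,a), & [q,c]\,(p,a)\mapsto[q,c]\,b
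  & \text{if }\delta(p,a)=(q,b,-1),\\[2pt]
{[q,c]}\mapsto(q,c) & & \text{for all }q\in S.
\end{array}
\]
We write $umv\Rightarrow um'v$ when $m\mapsto m'$ is a move and
$u,v\in\Gamma^*$. A \emph{mark} is a letter outside $\Gamma$. A \emph{snapshot}
is a word of $\Gamma^*z\Gamma^*$, where $z$ is a single mark of $\Delta$, or a
word of two marks that occurs in a move.
\end{defi}

The relation $\Rightarrow$ relates snapshots of the same length that differ in
exactly one position. It is a partial function: all the marks of $umv$ lie in
$m$, so the word determines the move and its position. On snapshots whose only
mark is a head, three steps of $\Rightarrow$ perform one step of $M$, unless
$M$ halts or the head would leave the word.

We now represent each step by a word. Let $\Lambda$ be $\Delta$ together with a
new mark $\sw xy$ for all distinct $x,y\in\Delta$.

\begin{defi}[Link, link graph]
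For a move $\mu=(\alpha x\beta\mapsto\alpha y\beta)$ with $x\neq y$, let
$\hat\mu=\alpha\sw xy\beta$. A \emph{link} is a word $u\hat\mu v$ with
$u,v\in\Gamma^*$. Its \emph{source} is $u\alpha x\beta v$ and its \emph{target}
is $u\alpha y\beta v$. The \emph{link graph} $Z_M$ has the snapshots and links
as vertices, with an edge from each link to its source and to its target.
\end{defi}

\begin{rem}\label{rem-marks}
By inspection of the moves, $\hat\mu$ consists of one or two marks and contains
no letter of $\Gamma$. Each mark of a link is at distance at most $1$ from a
marked position of its source. A link is determined by its source, so $Z_M$ is
the graph of $\Rightarrow$ on snapshots with every edge subdivided once.
\end{rem}

\begin{lem}[Components of the link graph]\label{lem-link}
Let $M$ be a machine.
\begin{enumerate}
\item $Z_M$ has bounded degree and tree-width at most $2$. All the words of a
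  component have the same length.
\item If $M$ is not confined, there are components with arbitrarily many
  snapshots.
\item If $M$ is confined, there is $K$ with the following property. If a vertex
  $w$ has a mark at position $i$, then every word of its component agrees with
  $w$ outside the interval $[i-K,i+K]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A link has two neighbours. A snapshot is the source of at most one link,
and the target of at most one link per move. Orient the edges from source to
link and from link to target. Every vertex then has out-degree at most one.
Edges preserve length, so components are finite. Each component has no more
edges than vertices, hence at most one cycle, hence tree-width at most $2$.

(2) Take a finite run that moves the head $n$ cells away, and write it on a
word that covers all the visited cells. This gives at least $n$ distinct
snapshots in one component.

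(3) Let $M$ be $N$-confined and let $r=N+1$. Let $w$ be a snapshot with a mark
at $i$. After at most two steps, which change only marked positions, the only
mark is a head at distance at most $1$ from $i$. From then on $\Rightarrow$
follows a run of $M$, and it marks or changes only cells visited by this run.
So if $w\Rightarrow^*z$, all marks of $z$ lie in $[i-r,i+r]$, and $z$ agrees
with $w$ outside this interval.

Let $w'$ be a snapshot in the same component, with a mark at $i'$. As
$\Rightarrow$ is a partial function, having a common descendant is an
equivalence relation. Hence $w$ and $w'$ have a common descendant $z$. Since $z$
has a mark, $|i-i'|\le2r$. Therefore $w$ and $w'$ agree outside $[i-3r,i+3r]$.
If $w$ or $w'$ is a link, replace it by its source. By
Remark~\ref{rem-marks}, $K=3r+1$ covers all cases.
\end{proof}

\section{Undecidability theorem}\label{sect-undec}

The aim of this part is to generate the link graph, together with a ray, by
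finitely many ground rules. The letters of $\Lambda$ are taken as constants and
$f$ is a binary symbol. For a word $w=x_1\cdots x_n$ and a constant $Z$, we
write $wZ$ for the term $f(x_1,f(x_2,\dots f(x_n,Z)\dots))$.

\begin{defi}[The graph $G_M$]
Let $X$ and $Y$ be new constants. The system $R_M$ has a single label and the
rules
\[
  X\to cX,\qquad X\to\hat\mu Y,\qquad Y\to cY,\qquad
  \sw xy\to x,\qquad \sw xy\to y,
\]
for all $c\in\Gamma$, all moves $\mu$ and all distinct $x,y\in\Delta$. We
denote by $G_M$ its graph rooted at $X$.
\end{defi}

Every left-hand side is a constant, so $G_M$ is also the graph of sentential
forms of a context-free grammar. Its vertices are the terms $uX$ with
$u\in\Gamma^*$, and the terms $wY$ where $w$ is a link or the source or target
of a link. Its edges are of four kinds:
\[
\begin{array}{ll}
\text{(E1)}\quad uX\to ucX, & \text{(E2)}\quad uX\to u\hat\mu Y,\\[2pt]
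\text{(E3)}\quad wY\to wcY,\qquad &
\text{(E4)}\quad wY\to w'Y\text{ for an edge $w\to w'$ of $Z_M$.}
\end{array}
\]
A vertex has at most one incoming edge of each of the first three kinds. By
Lemma~\ref{lem-link}(1), $G_M$ has bounded degree.

\begin{lem}\label{lem-large}
If $M$ is not confined, then $G_M$ has unbounded tree-width.
\end{lem}
\begin{proof}
Let $n\ge2$. By Lemma~\ref{lem-link}(2), $Z_M$ has a component $F$ with at least
$n$ vertices. Fix $c\in\Gamma$. The terms $wc^kY$ with $w\in F$ and $0\le k<n$
are vertices of $G_M$. They are distinct, since the words of $F$ have the same
length. The edges (E3) and (E4) between them contain the product of $F$ with a
path on $n$ vertices. We conclude by Lemma~\ref{lem-product}.
\end{proof}

\noindent
The converse needs more care. Bounding the components of $Z_M$ is not enough,
because the edges (E2) and (E3) connect different components. We use the fact
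that the words of a component differ only near their marks.

\begin{lem}\label{lem-small}
If $M$ is confined, then $G_M$ has bounded tree-width.
\end{lem}
\begin{proof}
Let $K$ be given by Lemma~\ref{lem-link}(3). Let $T$ be the tree on $\Lambda^*$
in which $w$ is adjacent to $wx$ for each letter $x$. For a vertex $w$ of $Z_M$,
let $\rho(w)$ be the lexicographically least word of its component. Map $G_M$
to $T$ by
\[
  \varphi(uX)=u,\qquad \varphi(wY)=\rho(w).
\]
Each node of $T$ has at most $|\Lambda|^{2K+1}$ preimages. We claim that
$\varphi$ sends the ends of any edge to nodes at distance at most $8K+5$.

Say that $w$ is \emph{near} if it has a mark at a position $i\ge|w|-K$. In that
case $w$ and $\rho(w)$ differ only in their last $2K+1$ letters, so their
distance in $T$ is at most $4K+2$.

For (E1) the distance is $1$, and for (E4) it is $0$. For (E2), the word
$u\hat\mu$ is near, so the distance is at most $4K+4$. For (E3), let $i$ be a
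marked position of $w$.
\begin{itemize}
\item If $i\ge|w|+1-K$, then $w$ and $wc$ are both near, and the distance is at
  most $8K+5$.
\item Otherwise, every word of the component of $wc$ ends with $c$. Since the
  words $\hat\mu$ contain no letter of $\Gamma$, deleting this last letter sends
  the edges of that component to edges of $Z_M$. Appending $c$ also sends edges
  to edges. Hence the component of $wc$ is obtained from that of $w$ by
  appending $c$. So $\rho(wc)=\rho(w)c$, and the distance is $1$.
\end{itemize}
This proves the claim.

Let the bag of a node of $T$ be the preimage under $\varphi$ of the ball of
radius $8K+5$ around it. A vertex $v$ belongs to the bags of the ball around
$\varphi(v)$, which is a subtree. By the claim, the bag of $\varphi(v)$
contains all neighbours of $v$. As $T$ has bounded degree, the bags have bounded
size.
\end{proof}

\begin{thm}[Undecidability]\label{thm-undec}
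For rooted graphs of finite ground systems, each of the following properties is
undecidable:
\begin{enumerate}
\item having bounded tree-width;
\item having bounded clique-width;
\item being a pushdown graph;
\item being prefix-recognisable;
\item having a decidable MSO theory.
\end{enumerate}
This holds even for graphs of bounded degree that are the graphs of sentential
forms of context-free grammars, with at most two nonterminals in each form.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem-large} and~\ref{lem-small}, $G_M$ satisfies~(1) if and only
if $M$ is confined. This is undecidable by Lemma~\ref{lem-confined}. It remains
to see that the five properties are equivalent for $G_M$, which has bounded
degree. Theorem~\ref{thm-width}(1) gives $(1)\Leftrightarrow(2)$.
Theorem~\ref{thm-loding} gives $(1)\Rightarrow(3)$, Theorem~\ref{thm-families}
gives $(3)\Rightarrow(4)\Rightarrow(5)$, and Theorem~\ref{thm-width}(3) gives
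$(5)\Rightarrow(1)$.
\end{proof}

\begin{cor}
Among rooted graphs of finite ground systems that have bounded tree-width, the
tree-width is not bounded by any computable function of the size of the system
and its root. The same holds for the size of the smallest pushdown automaton
given by Theorem~\ref{thm-loding}.
\end{cor}
\begin{proof}
With such a bound, we could enumerate the machines that are not confined, by
looking for a finite subgraph of $G_M$ whose tree-width exceeds it. This
contradicts Lemma~\ref{lem-confined}. The second statement follows, because a
bound on the tree-width of a pushdown graph is computable from the size of the
automaton.
\end{proof}

\section{Regular rules and clique-width}\label{sect-regular}

We now build graphs of small width that are not VR-equational. Fix a recursively
enumerable, non-recursive set $P$ of positive integers. Fix a machine $U$ with a
blank letter $0$, a letter $1$ and distinct states $p_0,p_f$ such that:
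\begin{itemize}
\item $\delta(p_0,1)=(p_0,1,+1)$, and no other transition enters $p_0$;
\item started in $p_0$ on the first cell of $1^n$, on an otherwise blank tape,
  $U$ reaches $p_f$ if and only if $n\in P$.
\end{itemize}
Consider the regular sets of snapshots
\[
  W_1=0^*(p_0,1)1^*0^*,\qquad W_2=\Gamma^*(p_0,0)\Gamma^*,\qquad
  W_3=\bigcup_{a\in\Gamma}\Gamma^*(p_f,a)\Gamma^*.
\]

\begin{lem}\label{lem-mso}
If the relation $\Rightarrow$ of $U$ and the sets $W_1,W_2,W_3$ are
MSO-definable in a graph, then the MSO theory of this graph is undecidable.
\end{lem}
\begin{proof}
From $n\ge1$ we can compute an MSO sentence stating that
$x\Rightarrow^{3n}y\Rightarrow^*z$ for some $x\in W_1$, $y\in W_2$ and
$z\in W_3$. A word of $W_1$ encodes an input $1^k$. After $n$ steps on this
input, $U$ is in state $p_0$ and reads $0$ if and only if $k=n$. So the sentence
implies $n\in P$. Conversely, if $n\in P$, take for $x$ the input $1^n$ padded
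with enough blanks to contain the run up to $p_f$.
\end{proof}

\subsection{Rooted graphs}

In the rest of this section, we identify a word $w$ with the term $w\bot$,
where $\bot$ is a new constant.

\begin{thm}\label{thm-rooted}
Some rooted graph of a regular ground system has tree-width at most $3$ and an
undecidable MSO theory. In particular, it is neither HR-equational nor
VR-equational.
\end{thm}
\begin{proof}
Let $W_0$ be the regular set of links of $U$. Take a new constant $X$ as the
root, with the rules
\[
  X\lab{i}W_i\quad(0\le i\le3),\qquad
  \sw xy\lab{\mathrm{src}}x,\qquad \sw xy\lab{\mathrm{tgt}}y.
\]
Deleting the vertex $X$ leaves $Z_U$ without some of its isolated vertices. So
the tree-width is at most $3$ by Lemma~\ref{lem-link}(1). The set $W_i$ consists
of the vertices with an incoming $i$-edge. We have $w\Rightarrow w'$ if and only
if some vertex has a src-edge to $w$ and a tgt-edge to $w'$. We conclude by
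Lemma~\ref{lem-mso} and Theorem~\ref{thm-families}.
\end{proof}

\noindent
Thus Theorem~\ref{thm-loding} does not extend to regular rules, and
Theorem~\ref{thm-colcombet} does not extend to rooted graphs.

\subsection{Sorted graphs}

In a sorted graph every word is a vertex, and a rule that changes a letter
applies everywhere. We show that finitely many colours are enough to tell the
steps of a machine from the other one-letter changes.

\begin{defi}[Colour, legal pair]
Let $M$ be a machine and $\#$ a new letter. The \emph{colour} $\kappa(w)$ of a
snapshot $w$ is the factor of $\#w\#$ formed by the marks of $w$ and one more
letter on each side. All other words of $\Delta^*$ get one additional colour. We
write $V_c$ for the set of words of colour $c$. A pair of colours is
\emph{legal} if it equals $(\kappa(w),\kappa(w'))$ for some step
$w\Rightarrow w'$.
\end{defi}

There are finitely many colours and each $V_c$ is regular. The legal pairs are
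computable, since it is enough to examine the steps $umv\Rightarrow um'v$ with
$|u|,|v|\le1$.

\begin{lem}[Colours select the steps]\label{lem-colours}
For $w,w'\in\Delta^*$, we have $w\Rightarrow w'$ if and only if $w$ and $w'$
have the same length, differ in exactly one position, and
$(\kappa(w),\kappa(w'))$ is legal.
\end{lem}
\begin{proof}
The conditions are clearly necessary. Suppose that they hold. Then $w$ and $w'$
are snapshots. Consider the move of a step that makes the pair legal. Up to
mirror image, there are three cases.
\begin{itemize}
\item The move is $(p,a)c\mapsto(p,a)[q,c]$. The colours show that
  $w=u(p,a)cv$ and that the marks of $w'$ are $(p,a)[q,c]$. The letter $[q,c]$
  does not occur in $w$, so it stands at the position where the words differ.
  The letter before it is common to both words, hence is the mark of $w$. So
  $w'=u(p,a)[q,c]v$.
\item The move is $(p,a)[q,c]\mapsto b[q,c]$. Then $w=u(p,a)[q,c]v$, and the
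  only mark of $w'$ is $[q,c]$, preceded by $b$. The words differ at the
  position of $(p,a)$, hence nowhere else. So $w'=ub[q,c]v$.
\item The move is $[q,c]\mapsto(q,c)$. Then $[q,c]$ occurs only in $w$ and
  $(q,c)$ only in $w'$. Both stand at the position where the words differ.
\end{itemize}
In each case $w\Rightarrow w'$.
\end{proof}

\begin{thm}\label{thm-vrp}
Some VRP-equational graph has bounded clique-width and an undecidable MSO
theory. In particular, it is not VR-equational. This graph is also rooted.
\end{thm}
\begin{proof}
We use the machine $U$ and three sorts. The constants of $\Delta$ have sort
\textsf{letter}, and
\[
  \bot:\mathsf{word},\qquad
  f:\mathsf{letter}\times\mathsf{word}\to\mathsf{word},\qquad
  X:\mathsf{top},\qquad g:\mathsf{word}\to\mathsf{top}.
\]
The labels are $a,1,2,3$ and the colours. The rules are
\[
\begin{array}{ll}
x\lab a y & \text{for all distinct }x,y\in\Delta,\\[2pt]
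g(V_c)\lab a g(V_{c'}) & \text{for each pair $(c,c')$ that is not legal},\\[2pt]
X\lab c g(V_c) & \text{for each colour }c,\\[2pt]
X\lab i g(W_i) & \text{for }i=1,2,3.
\end{array}
\]
Let $H$ be the graph on all terms of sort \textsf{top}. It is sorted, hence
VRP-equational, and all its vertices are reachable from $X$.

By Lemma~\ref{lem-colours}, $H$ has an $a$-edge from $g(w)$ to $g(w')$ if and
only if $w\Rightarrow w'$ or $(\kappa(w),\kappa(w'))$ is not legal. Let $H_0$ be
obtained by deleting the $a$-edges of the second kind. Then $H_0$ is the graph
of $\Rightarrow$ on $\Delta^*$ with one extra vertex $X$, so its tree-width is at
most $3$. By Theorem~\ref{thm-width}(1) it has bounded clique-width, and by
Theorem~\ref{thm-width}(2) so has $H$.

The edges leaving $X$ define the colours and the sets $W_i$ in $H$. The
relation $\Rightarrow$ consists of the $a$-edges whose pair of colours is legal.
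We conclude by Lemma~\ref{lem-mso} and Theorem~\ref{thm-families}.
\end{proof}

\begin{rem}
Equations for $H$ can also be written directly. Let $K_\Delta$ be the complete
directed graph on $\Delta$. The graph of one-letter changes on $\Delta^*$ is the
least solution of $W=\bullet\oplus(K_\Delta\cart W)$, where $\bullet$ is a single
vertex. Colouring the product by the transitions of a deterministic automaton
that reads words from right to left gives the sets $V_c$ and $W_i$. It remains
to add the vertex $X$ and finitely many complete sets of edges between colours.
\end{rem}

\begin{thm}\label{thm-cw}
It is undecidable whether a sorted graph has bounded clique-width.
\end{thm}
\begin{proof}
Let $M$ be any machine. Keep the sorts \textsf{letter} and \textsf{word}, and
add a sort \textsf{nat} whose terms form the set $O=\{s^k(o)\mid k\ge0\}$. Let
the only symbol of sort \textsf{top} be
$g:\mathsf{word}\times\mathsf{nat}\to\mathsf{top}$. Take the rules $x\lab a y$
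for distinct $x,y\in\Delta$, the rule $o\lab e s(o)$, and the rules
$g(V_c,O)\lab a g(V_{c'},O)$ for the pairs that are not legal. Let $H_M$ be the
graph on the terms of sort \textsf{top}.

Delete the $a$-edges whose pair of colours is not legal, and call the result
$H'_M$. By Theorem~\ref{thm-width}(2), used in both directions, $H_M$ has
bounded clique-width if and only if $H'_M$ has. By Lemma~\ref{lem-colours},
$H'_M$ is the product of $(\Delta^*,\Rightarrow)$ with a ray. It has bounded
degree, so it has bounded clique-width if and only if it has bounded tree-width.

If $M$ is confined, the components $F$ of $(\Delta^*,\Rightarrow)$ have bounded
size by Lemma~\ref{lem-link}(3). The bags $F\times\{k,k+1\}$ then show that
$H'_M$ has bounded tree-width. Otherwise its tree-width is unbounded, by
Lemmas~\ref{lem-link}(2) and~\ref{lem-product}. We conclude by
Lemma~\ref{lem-confined}.
\end{proof}

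\section{Deciding bounded tree-width of closed graphs}\label{sect-dec}

The reduction of Section~\ref{sect-undec} relies on backward steps that leave
the vertex set. We now show that the problem is easy when there are none.

Let $G(R,V)$ be closed. We first delete each rule $L\to L'$ such that $L\cup L'$
is a singleton, or such that no term of $V$ has a subterm in $L\cup L'$. We then
add the inverse of each remaining rule. This changes neither the closure
properties of $V$ nor the tree-width. From now on $R$ denotes the resulting
system.

A \emph{redex} is a term that belongs to a side of $R$. The \emph{class} of a
term $t$ is $[t]=R^*(\{t\})$, which we also view as a connected graph. Replacing
a subterm of a term of $V$ by a term of the same class gives a term of $V$. The
two sides of a rule lie in one class, so the class of a redex has at least two
elements.

\begin{defi}[Obstructions]
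The \emph{obstructions} are the following three conditions.
\begin{enumerate}
\item[(O1)] There is no bound on the number of redex positions in a term of $V$.
\item[(O2)] Some rule has two infinite sides.
\item[(O3)] Some term of $V$ has subterms with infinite classes at two parallel
  positions.
\end{enumerate}
\end{defi}

\begin{exa}
Each obstruction can occur alone. For (O1), take $a\to s^*(a)$ on $V=s^*(a)$.
For (O2), take $g(s^*(a))\to g(s^*(a))$ on $V=g(s^*(a))$. For (O3), take
$a\to s(a)$ on $V=f(s^*(a),s^*(a))$.
\end{exa}

In the proofs, $\B$ is the product of complete deterministic automata for $V$
and for all sides, and $d$ is its number of states. The state of a term in $\B$
thus tells whether it is in $V$ and in which sides it lies. The algorithm will
not construct $\B$.

\subsection{Obstructions force large tree-width}

\begin{defi}[Pump]
A \emph{pump} for a side $L$ consists of a context $C$, a non-trivial context
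$D$ and a term $s$ such that $CD^k[s]\in V$ and $D^k[s]\in L$ for all $k\ge1$.
\end{defi}

\begin{lem}\label{lem-pump}
Condition (O1) holds if and only if there is a pump, or the terms of $V$ have
arbitrarily many pairwise parallel redex positions.
\end{lem}
\begin{proof}
Either condition implies (O1). Conversely, suppose that a term of $V$ has more
than $d$ redex positions on one branch. Two of them carry the same state of
$\B$. So the term is $CD[s]$, where $D$ is non-trivial, $s$ is a redex, and $s$
and $D[s]$ have the same state. All the terms $D^k[s]$ then have this state, and
we have a pump. If no term has such a branch, the redex positions of each term
split into $d$ sets of pairwise parallel positions. By (O1), these sets are
arbitrarily large.
\end{proof}

\begin{lem}\label{lem-obstruction}
If an obstruction holds, then $G(R,V)$ has unbounded tree-width.
\end{lem}
\begin{proof}
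For (O2), let $L\to L'$ be the rule. As it was not deleted, some context $C$
satisfies $C[L\cup L']\subseteq V$. The graph then contains $K_{n,n}$ for all
$n$. For (O3), the graph contains the product of two infinite classes, and
Lemma~\ref{lem-product} applies.

For (O1), we use Lemma~\ref{lem-pump}. If a term has $2n$ parallel redexes, the
graph contains the product of their classes. This is a product of two connected
graphs with at least $2^n$ vertices each, and Lemma~\ref{lem-product} applies.
If $(C,D,s)$ is a pump for $L$, take a rule $L\to L'$ and $r\in L'$. For
$0\le i<j$ we have
\[
  CD^j[s]=CD^i[D^{j-i}[s]]\to CD^i[r].
\]
The $n$ distinct terms $CD^i[r]$ with $i<n$ thus have infinitely many common
neighbours, and the graph contains $K_{n,n}$.
\end{proof}

\subsection{A tree decomposition}

In this subsection we assume that no obstruction holds. Let $m$ bound the number
of redex positions in a term of $V$, and let $F$ be the union of the finite
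sides. The set $F$ is finite, and it contains a side of every rule.

A term is \emph{active} if its class contains a redex. There are finitely many
classes of active terms, at most one per rule. If $u=h(u_1,\dots,u_n)$ is not
active, then no step within its class takes place at the root, so
\begin{equation}\label{eq-class}
  [u]=h([u_1],\dots,[u_n]).
\end{equation}

\begin{lem}\label{lem-finite}
There is $B$ with the following property. If $t_1,\dots,t_k$ occur at pairwise
parallel positions of a term of $V$ and have finite classes, then
$\prod_i|[t_i]|\le B$.
\end{lem}
\begin{proof}
Let $b\ge1$ bound the size of the finite classes of active terms. By repeated
use of~\eqref{eq-class}, the product equals the product of the class sizes of
some pairwise parallel active subterms. Each of these subterms has a class with
at least two elements, so it can be rewritten and contains a redex. Hence there
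are at most $m$ of them, and $B=b^m$ is suitable.
\end{proof}

\begin{defi}[Spine, cell]
The \emph{spine} of $t\in V$ is the set of positions $p$ such that $[t|_p]$ is
infinite. It is closed under prefixes and, as (O3) fails, it is a chain. We list
it by increasing length as $p_0,\dots,p_{k-1}$, where $k=k(t)\ge0$. For
$0\le i\le k$, the \emph{cell} $N_i(t)$ is the set of terms reachable from $t$
by steps at positions other than $p_0,\dots,p_{i-1}$.
\end{defi}

Thus $[t]=N_0(t)\supseteq N_1(t)\supseteq\dots\supseteq N_k(t)\ni t$.

\begin{lem}\label{lem-cells}
Let $t\in V$, $k=k(t)$, $0\le i\le k$ and $t'\in N_i(t)$.
\begin{enumerate}
\item If $i<k$, the spine of $t'$ begins with $p_0,\dots,p_i$. If $i=k$, it
  equals the spine of $t$. In both cases $N_j(t')=N_j(t)$ for all $j\le i$.
\item If $i<k$, there is a set $\mathcal C$ of at most $B$ contexts with hole at
  $p_i$ such that $N_i(t)=\{C[s]\mid C\in\mathcal C,\ s\in[t|_{p_i}]\}$.
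\item $N_k(t)$ has at most $B$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the minimal positions of $t$ outside $\{p_0,\dots,p_{i-1}\}$. They are
pairwise parallel. The cell $N_i(t)$ is obtained by letting the subterms at
these positions range independently over their classes. This changes neither the
classes at these positions nor those at $p_0,\dots,p_{i-1}$, which gives the
statements on spines. The equality of cells follows because steps can be
reversed.

All these subterms have finite classes, except the one at $p_i$ when $i<k$. So
(2) and (3) follow from Lemma~\ref{lem-finite}.
\end{proof}

\begin{lem}\label{lem-decomposition}
If no obstruction holds, then $G(R,V)$ has bounded tree-width.
\end{lem}
\begin{proof}
The nodes of the decomposition are the pairs $\nu=(i,N_i(t))$ with $t\in V$ and
$0\le i\le k(t)$. We write $N_\nu$ for the second component. If $i>0$, the
parent of $\nu$ is $(i-1,N_{i-1}(t))$. If $i<k(t)$, the node is \emph{inner} and
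we put $p_\nu=p_i$. Otherwise it is a \emph{leaf}, denoted by $\lambda(t)$. By
Lemma~\ref{lem-cells}(1), none of this depends on the choice of $t$ in $N_\nu$.
We obtain a forest in which $t\in N_\nu$ if and only if $\nu$ is $\lambda(t)$ or
one of its ancestors. A common root with an empty bag turns it into a tree.

For an inner node $\nu$, let
\[
  A_\nu=\{t\in N_\nu\mid t|_{p_\nu}\in F\}.
\]
By Lemma~\ref{lem-cells}(2), $|A_\nu|\le B|F|$. Say that $\nu$ \emph{sees} $\mu$
if $\mu$ is $\nu$ or a descendant of $\nu$, and some term of $N_\mu$ has a redex
at $p_\nu$. The bag of $\mu$ is the union of the sets $A_\nu$ such that $\nu$
sees $\mu$, together with $N_\mu$ if $\mu$ is a leaf.

\emph{Each vertex occupies a subtree.} Cells grow towards the root, so the nodes
seen by $\nu$ form a connected set. If $t\in A_\nu$, then $\nu$ sees
$\lambda(t)$. The nodes whose bags contain $t$ therefore form a union of
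connected sets, each of which contains $\lambda(t)$.

\emph{Each edge lies in a bag.} Consider a step between $t$ and $t'$ at a
position $p$. If $p$ is not on the spine of $t$, both terms are in the bag of
$\lambda(t)$. Otherwise $p=p_i$ for some $i$, and we let $\nu=(i,N_i(t))$. Both
terms are in $N_\nu$ and both have a redex at $p$. The rule has a finite side,
so one of them, say $t$, is in $A_\nu$. Since $\nu$ sees $\lambda(t')$, the bag
of $\lambda(t')$ contains $t$ and $t'$.

\emph{The bags are bounded.} Distinct nodes $\nu$ that see $\mu$ have distinct
positions $p_\nu$. If $\mu$ is a leaf, $N_\mu$ has at most $B$ terms with at
most $m$ redex positions each, so at most $Bm$ nodes see $\mu$. If $\mu$ is
inner, write its terms as $C[s]$ as in Lemma~\ref{lem-cells}(2). The set of
prefixes of $p_\mu$ at which $C[s]$ has a redex has at most $m$ elements, and it
depends only on $C$ and on the state of $s$ in $\B$. So at most $Bdm$ nodes see
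$\mu$. Every bag thus has at most $B+B^2dm|F|$ elements.
\end{proof}

\subsection{The decision procedure}

We use the standard polynomial-time algorithms for the product of a fixed number
of tree automata, and for testing whether an automaton accepts no term, exactly
one term, or infinitely many terms.

\begin{thm}[Decidability]\label{thm-dec}
A closed graph $G(R,V)$ has bounded tree-width if and only if none of (O1),
(O2), (O3) holds. Given $R$ and an automaton for $V$, this can be decided in
polynomial time.
\end{thm}
\begin{proof}
The equivalence is given by Lemmas~\ref{lem-obstruction}
and~\ref{lem-decomposition}. The preliminary transformation of $R$ and the test
for (O2) use only the standard algorithms. Let $\A_V$ and $\A_L$ be the automata
for $V$ and for a side $L$.

\emph{Testing (O3).} By~\eqref{eq-class}, a term with an infinite class has an
active subterm with an infinite class. Inside a term of $V$, we may replace this
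subterm by a redex of its class. Let $I$ be the union of the sides $L$ such that
$R^*(L)$ is infinite. Then (O3) holds if and only if some term of $V$ has
subterms in $I$ at two parallel positions. We compute $I$ by completion
(Theorem~\ref{thm-completion}), and the condition is then an emptiness test.

\emph{Testing for many parallel redexes.} Build a context-free grammar over one
letter $\#$ whose nonterminals are the states of $\A_V$ and whose axioms are the
final states. A transition $h(q_1,\dots,q_n)\to q$ gives the production
$q\to q_1\cdots q_n$. We add $q\to\#$ whenever some redex reaches $q$. This
grammar generates $\#^n$ if and only if some term of $V$ has $n$ pairwise
parallel redex positions. We test whether its language is infinite.

\emph{Testing for a pump.} We claim that $L$ has a pump if and only if there are
a state $v$ of $\A_V$, a state $q$ of $\A_L$ and a final state $q'$ of $\A_L$
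such that:
\begin{enumerate}
\item[(i)] some term reaches both $v$ and $q$;
\item[(ii)] some context leads from $v$ to a final state of $\A_V$;
\item[(iii)] a single non-trivial context leads from $v$ to $v$, from $q$ to
  $q$, and from $q$ to $q'$.
\end{enumerate}
The term and the two contexts given by these conditions form a pump. Conversely,
let $(C,D,s)$ be a pump, and let $k$ be the number of pairs made of a state of
$\A_V$ and a state of $\A_L$. Fix accepting runs on $CD^k[s]$ and on $D^k[s]$.
For $0\le i\le k$, let $v_i$ and $q_i$ be their states at the subterm $D^i[s]$.
There are $i<j$ with $(v_i,q_i)=(v_j,q_j)$. Choose $l$ with $i\le l<j$ and
$l\equiv k\pmod{j-i}$. Then $D^{j-i}$ leads from $(v_l,q_l)$ to itself. So does
the non-trivial context $D^{k-l}$, which also leads from $q_l$ to the final
state $q_k$. The conditions hold with $v=v_l$, $q=q_l$ and $q'=q_k$.

Conditions (i) and (ii) are accessibility tests. For (iii), consider the graph
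on the states of $\A_V\times\A_L\times\A_L$ that has an edge from an argument of
a transition to its target whenever all its other arguments are accessible. We
look for a non-empty path from $(v,q,q)$ to $(v,q,q')$.

By Lemma~\ref{lem-pump}, the last two tests together decide (O1).
\end{proof}

\begin{cor}
It is decidable in polynomial time whether a VRP-equational graph, given as a
sorted graph, is HR-equational.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm-families}, \ref{thm-colcombet} and~\ref{thm-dec}.
\end{proof}

\begin{rem}
The set of terms convertible to a term $t_0$ is closed in both directions, and
completion computes an automaton for it. So bounded tree-width is decidable in
polynomial time for the terms \emph{convertible} to $t_0$, and undecidable for
the terms \emph{reachable} from $t_0$.
\end{rem}

\section{Related work}\label{sect-related}

The closest results are Theorems~\ref{thm-loding} and~\ref{thm-colcombet}, due
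to L\"oding and Colcombet. L\"oding's thesis~\cite{Lod03} studies the rooted
graphs of finite and regular systems in detail, and~\cite{BGR11} places these
families among other finitely presented structures. Our undecidability proof
for tree-width and our decision procedure do not use those two theorems. We use
them to translate the results into statements on families of graphs.

Barthelmann~\cite{Bar98} determined which VR-equational graphs are
HR-equational, the obstacle being large complete bipartite subgraphs. In
Theorem~\ref{thm-dec}, pumps and condition (O2) account for this obstacle. The
other cases come from products.

The completion of tree automata for ground systems goes back to
Brainerd~\cite{Bra69}, and was developed in~\cite{DT90,CDGV94,Lod06}. Taking the
product of an automaton for reachable terms with a deterministic automaton that
detects redexes, as $\B$ does, is a known technique. Genet and
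Salmon~\cite{GS17} use such a product to compute innermost descendants.

Words rewritten one letter at a time are used by G\"oller and
Lohrey~\cite{GL14} in their analysis of the first-order theory of ground
rewriting graphs. Reducing Hooper's problem to a boundedness question is also an
established method, applied to Datalog by Hillebrand, Kanellakis, Mairson and
Vardi~\cite{HKMV95}. It suits our setting because $G_M$ contains all the steps of
the machine, including those that no initial configuration reaches.

\section{Conclusion}

Bounded width forces a ground rewriting graph into a classical family in the
cases found by L\"oding and Colcombet. We have shown that it does not do so for
rooted graphs of regular systems, nor for VRP-equational graphs when tree-width
is replaced by clique-width. The table summarises the decision problems. The
second row follows from the first, since finite systems are regular.

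\begin{center}
\begin{tabular}{l|l|l}
 & bounded tree-width & bounded clique-width\\ \hline
rooted, finite system & undecidable & undecidable\\
rooted, regular system & undecidable & undecidable\\
sorted or closed, regular system & polynomial time & undecidable
\end{tabular}
\end{center}

\section{Perspectives}

We have not determined the exact degree of the problem of
Theorem~\ref{thm-undec}. It belongs to $\Sigma^0_2$ by definition, and it is
recursively enumerable on the graphs $G_M$. It would be interesting to have a
procedure that, for any finite system whose rooted graph has bounded tree-width,
eventually outputs an isomorphic pushdown graph.

The graph of Theorem~\ref{thm-rooted} has a vertex of infinite degree, and the
graph of Theorem~\ref{thm-vrp} has edges that are produced at two different
positions of a term. We do not know whether the corresponding inclusions can be
recovered by excluding these features.

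\end{document}
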